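# Stopped Resonant Dark Matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Resonant dark matter scatters through a narrow bound state of dark matter (DM) and a nucleus, and its signal has been treated as an ordinary elastic recoil. We show that at the event rates now of interest the bound state stops in the detector before it decays. Detailed balance fixes the product of rate and lifetime. For an elastic resonance of weak-scale DM in xenon, one event per tonne-year implies a lifetime near a microsecond, while stopping takes about a picosecond. The signal is then a monoenergetic deposit followed by a monoenergetic recoil. The two energies give the DM mass and speed event by event, and the delays give the local DM density at that speed without knowledge of any coupling. We derive the spectrum for arbitrary lifetime and show that the original fit to DAMA does not survive. A search for the lines would reach widths about a thousand times smaller than the standard recoil search with the same exposure.

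## 1 Introduction

Direct detection experiments look for the energy that halo dark matter (DM) leaves in a target. The collision is normally taken to be instantaneous, so that two-body kinematics fixes this energy. Such a signal has two well-known limitations. Its rate measures only the product of the local density and the cross section, and its spectrum loses sensitivity to the DM mass once that exceeds the mass of the nucleus [1].

Bai and Fox [2], building on Pospelov and Ritz [3], proposed resonant dark matter (rDM), in which the collision passes through a DM-nucleus bound state. The resonance selects one DM speed and possibly just one element, and they used these features to reconcile DAMA with the null experiments. ANAIS-112 and COSINE-100 have since found no sign of the DAMA modulation [4]. The mechanism remains open, however, and xenon detectors now probe far smaller rates and higher energies. In particular, LZ has extended its window to about 270 keV and reported one candidate near 248 keV [5, 6].

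Later work on DM-nucleus bound states has concentrated on the binding energy released in capture [7, 8], for which KamLAND-Zen has performed a dedicated search [9]. Elastic resonances have been discussed for strongly interacting DM [10], again as two-body collisions. Delayed signals from the decay of an excited DM state are also known [11]. Separately, it has been proposed to break the degeneracy between density and cross section with multiple scattering. This needs large cross sections, about $10^{-33}\,{\rm cm}^2$ per nucleon or more in the case of scattering in the Earth [12].

To our knowledge, none of this work follows the resonance between its formation and its decay. During that time it is a heavy ion moving through matter, and it loses about 2 keV per nanometre. The width that makes the event rare also makes the ion long-lived, and we will show that it almost always stops. The recoil continuum of [2] is then replaced by two lines. The velocity selection and element dependence of rDM are kept, and both limitations above are removed.

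Several ingredients come from nuclear physics. The relation between rate and lifetime is the one that sets the abundance of $^8$Be in stars [13]. The influence of the medium on a resonance was studied for neutrons in [14], and the competition between slowing and decay underlies Doppler-shift lifetime measurements [15]. What is new here is their consequence for DM, together with the bounds and spectra that quantify it.

Section 2 treats stopping in a model-independent way. Section 3 recomputes the width in the weak triplet model of [2]. Section 4 derives limits and describes the signals, and Section 5 concludes.

## 2 Stopping Effects

Consider an isolated level of the $\chi N$ system, with spin $J_r$, at an energy $E_r$ above threshold. With $\hbar=c=1$, define

$$
M=m_\chi+m_N,\qquad \mu=\frac{m_\chi m_N}{M},\qquad E_r=\tfrac12\mu v_r^2,\qquad k=\mu v_r .
$$

The level has total width $\Gamma=1/\tau\ll E_r$ and elastic width $\Gamma_{el}=B\,\Gamma$. In any partial wave it is formed with the Breit-Wigner cross section [16]

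$$
\sigma=\frac{g\pi}{k^2}\,\frac{\Gamma_{el}\,\Gamma}{(E_{cm}-E_r)^2+\Gamma^2/4},\qquad g=\frac{2J_r+1}{(2s_\chi+1)(2s_N+1)} . \tag{1}
$$

In [2] the resonant cross section is multiplied by the nuclear form factor $F^2(E_R)$. This factor should be omitted, because the size of the nucleus is already contained in $\Gamma_{el}$. An $s$-wave resonance decays isotropically, and a factor depending on $E_R\propto1-\cos\theta$ would introduce partial waves that do not resonate.

Let $n_\chi=\rho_\chi/m_\chi$, let $h(v)$ be the normalized laboratory speed distribution, and let $N_T$ be the number of nuclei of the resonant isotope per unit detector mass. We assume that $h$ is smooth across the resonance and on the scale of the nuclear motion in the medium, which is below 1 km/s. Using $dE_{cm}=\mu v\,dv$ and $\int\sigma\,dE_{cm}=2\pi^2g\Gamma_{el}/k^2$, the formation rate is

$$
R=N_Tn_\chi\int dv\,h(v)\,v\,\sigma=\mathcal N\,\Gamma_{el},\qquad
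\mathcal N\equiv\frac{2\pi^2g\,N_T\,n_\chi\,h(v_r)}{\mu^3v_r^2}. \tag{2}
$$

The quantity $\mathcal N$ contains no coupling and no nuclear matrix element. For $B=1$ we have $R\tau=\mathcal N$, so a small rate requires a long lifetime. The rate follows $h(v_r)$ through the year, so the enhanced modulation found in [2] is unchanged.

We now include the medium. Since the DM is neutral, the resonance has the same charge as the target nucleus and feels the same potential $U$ from the surrounding electrons and nuclei. In terms of the centre-of-mass position $\vec X$ and momentum $\vec P$,

$$
H=H_{int}+\Big[\frac{P^2}{2M}+U(\vec X)+H_{med}\Big]+\delta U . \tag{3}
$$

Here $H_{int}$ is the vacuum Hamiltonian of the internal motion, which commutes with the bracket. The two are coupled only by $\delta U$, the variation of $U$ across the region of size $\lesssim10$ fm in which formation and decay occur.

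This coupling is small. Even in a head-on collision at halo speeds, two heavy nuclei stay about $10^4$ fm apart and the force is below about 100 eV/fm. Thus $\delta U\lesssim1$ keV, compared with $E_r\sim100$ keV. The inverse duration of a collision is only tens of eV, so it cannot excite or break up an isolated level. We therefore drop $\delta U$. The resonance then decays at its vacuum rate, while its centre of mass slows down like an ordinary ion of mass $M$.

The ion starts with speed $V_0$. In an elastic decay the DM leaves with speed $u$ in the ion's frame, where

$$
V_0=\frac{m_\chi}{M}\,v_r=\frac{k}{m_N},\qquad u=\frac{k}{m_\chi},\qquad V_0+u=v_r . \tag{4}
$$

If the ion stops first, it deposits all of its kinetic energy. Its later decay at rest ejects the nucleus with momentum $k$. The two deposits are

$$
E_1=\tfrac12MV_0^2,\qquad E_2=\tfrac12m_NV_0^2 . \tag{5}
$$

Both are independent of the halo, the season and the angular distribution of the decay.

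To see how often this happens we need only the mean stopping power $D(V)$, the mean energy loss per unit length. The speed $V(t)$ may be any non-increasing Markov process, so hard collisions and straggling are included. We call the ion *in flight* while $V>\epsilon V_0$, and define the stopping time

$$
t_s=\max_{\epsilon V_0\le V\le V_0}\frac{MV}{D(V)} .
$$

Let $Y$ equal the kinetic energy of the ion while it is in flight, and zero afterwards. In flight the mean power loss is $DV\ge MV^2/t_s$, and crossing the threshold only lowers $Y$ further. Hence $d\langle Y\rangle/dt\le-2\langle Y\rangle/t_s$. Since $Y>\epsilon^2E_1$ in flight,

$$
{\rm Prob}\,[V(t)>\epsilon V_0]\le\min\big(1,\ \epsilon^{-2}e^{-2t/t_s}\big).
$$

The probability that a resonance decays elastically in flight is therefore

$$
P_{fl}=\int_0^\infty dt\,\Gamma_{el}\,e^{-\Gamma t}\,{\rm Prob}\,[V(t)>\epsilon V_0]\le\Gamma_{el}\,t_s\Big(\frac12+\ln\frac1\epsilon\Big).
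$$

Setting $\epsilon=0.05$ and eliminating $\Gamma_{el}$ with (2) gives our central result,

$$
P_{fl}\le3.5\,\frac{R\,t_s}{\mathcal N}. \tag{6}
$$

It holds for every partial wave, branching ratio and microscopic interaction.

For numerical values we use the universal nuclear stopping power of [17]. In liquid xenon of density $2.9\ {\rm g/cm^3}$ it is

$$
D_n=6.6\,\frac{\rm keV}{\rm nm}\;\frac{M}{M+m_N}\;\frac{\ln(1+1.1383x)}{2\,(x+0.01321x^{0.21226}+0.19593x^{1/2})},\qquad
x=\frac{m_N}{M+m_N}\,\frac{MV^2/2}{449\ {\rm keV}} . \tag{7}
$$

The last fraction in $D_n$ never exceeds 0.36. Electronic stopping [18] adds less than 0.4 keV/nm below 800 km/s, so $D\le D_+=3$ keV/nm. In computing $t_s$ we keep only $D_n$, which weakens (6).

Table 1 gives four examples for $^{131}$Xe, with $m_N=121.9$ GeV and $N_T=9.7\times10^{26}$ per tonne. We use a truncated Maxwellian halo [19] with $\rho_\chi=0.3\ {\rm GeV/cm^3}$, circular speed 238 km/s, escape speed 544 km/s and Earth speed 250 km/s. It has $v\,h(v)=1.03$, $0.79$ and $0.107$ at 400, 500 and 700 km/s.

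| $m_\chi$ (GeV) | $v_r$ (km/s) | $E_1$ (keV) | $E_2$ (keV) | $\mathcal N$ (per tonne) | $t_s$ (ps) | $\tau$ (μs) | bound on $P_{fl}$ |
|---|---|---|---|---|---|---|---|
| 200 | 500 | 173 | 65 | $8.6\times10^{-14}$ | 0.73 | 2.7 | $1\times10^{-6}$ |
| 500 | 400 | 358 | 70 | $4.1\times10^{-14}$ | 1.2 | 1.3 | $4\times10^{-6}$ |
| 500 | 700 | 1096 | 215 | $7.9\times10^{-16}$ | 2.0 | 0.025 | $3\times10^{-4}$ |
| 1500 | 400 | 1235 | 93 | $8.9\times10^{-15}$ | 3.2 | 0.28 | $4\times10^{-5}$ |

*Table 1. Resonances with $g=B=1$ and $R=1$ per tonne-year. The lifetime scales as $gB/R$ and the last column as $R/g$.*

The lifetime exceeds the stopping time by a factor of $10^4$ or more, so the uncertainty in (7) does not affect the conclusion. For heavy DM the bound grows as $m_\chi^2$. At this rate and $v_r=400$ km/s, it stays below 1% up to 20 TeV.

A different halo could weaken (6) by making $h(v_r)$ very small, but only at speeds that carry little DM. Let $\Omega$ be the set of speeds below $v_{max}$ at which a resonance with rate at most $R_0$ could have $P_{fl}\ge p$. On this set $\mathcal N\le3.5R_0t_s/p$. Solving (2) for $h$ and integrating gives

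$$
\int_\Omega h\,dv\le\frac{3.5\,R_0\,t_s^{max}}{p}\;\frac{(\mu v_{max})^3}{6\pi^2g\,N_Tn_\chi}, \tag{8}
$$

where $t_s^{max}$ is the largest stopping time among the speeds considered. For $m_\chi=500$ GeV and speeds from 100 to 800 km/s, $t_s^{max}=2.4$ ps. With $R_0=10$ per tonne-year, $p=0.1$ and $g=1$, the exceptional speeds carry at most 0.2% of the local DM, whatever the shape of $h$.

We next find the spectrum for any lifetime, taking the decay to be isotropic as for the $s$-wave resonances of [2]. If the DM leaves with laboratory speed $w$, the total energy deposited is $E=m_\chi(v_r^2-w^2)/2$. For a decay at ion speed $V$, $w^2$ is uniform between $(V-u)^2$ and $(V+u)^2$. Thus $E$ is uniform on an interval of length $2m_\chi uV$, and

$$
\frac{dR_{el}}{dE}=\mathcal N\,\Gamma_{el}^2\int_0^\infty dt\,e^{-\Gamma t}\left\langle\frac{\Theta\big(|w-u|\le V(t)\le w+u\big)}{2m_\chi u\,V(t)}\right\rangle,\qquad w=\sqrt{v_r^2-\frac{2E}{m_\chi}} . \tag{9}
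$$

Here $\Theta$ is one when its condition holds and zero otherwise, and the average is over slowing histories. At $V=0$ the averaged quantity becomes $\delta(E-E_1-E_2)$.

As an illustration, constant drag gives $V=V_0(1-t/t_s)$ until the ion stops. With $\gamma=\Gamma t_s$, changing variables from $t$ to $V$ yields

$$
\frac{1}{BR}\frac{dR_{el}}{dE}=\frac{\gamma e^{-\gamma}}{4E_2}\big[{\rm Ei}(\gamma y_+)-{\rm Ei}(\gamma y_-)\big]\,\Theta(y_-<y_+)+e^{-\gamma}\,\delta(E-E_1-E_2), \tag{10}
$$

where $y_-=|w-u|/V_0$ and $y_+=\min[1,(w+u)/V_0]$. For $\gamma\to\infty$ this is the flat spectrum of an instantaneous collision, ending at $4E_2$. For $\gamma\to0$ only the line remains.

One property of (9) holds for every stopping law. For

$$
E\le E_*\equiv\min(4E_2,\ E_1+E_2)
$$

we have $w\ge u$ and $w+u\ge V_0$. The condition in (9) then reduces to $V\ge w-u$, which becomes easier to satisfy as $E$ grows. Hence *the spectrum cannot decrease anywhere below $E_*$.* The magnitude of the modulated spectrum has the same shape, since the date enters only through $h(v_r)$.

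This invalidates the DAMA fit of [2]. Its two plotted points have $m_\chi=500$ GeV and $v_r=470$ or 725 km/s, giving $E_*=380$ or 900 keV on iodine. The fitted modulation dies away by about 70 keV, and that fall came from the extra form factor. Stopping matters there too. The point with $\Gamma=0.006$ eV has a decay length of about 40 nm, over which the ion loses roughly 100 keV.

## 3 A Model

We return to the model of [2], in which $\chi^0$ is the neutral member of a fermionic weak triplet and $\chi^\pm$ is heavier by $\Delta\lesssim20$ MeV. The resonance is $\chi^-$ bound inside the nucleus of charge $Z+1$. The charged current interaction is [20]

$$
\mathcal L=-4G_FV_{ud}\;\bar\chi^-\gamma^\nu\chi^0\;\bar u\gamma_\nu P_Ld+{\rm h.c.}
$$

At leading order in the DM and nucleon velocities only the time component of the vector current contributes. It gives a contact potential of strength $G=2G_FV_{ud}$ that turns a neutron into a proton. If $\phi$ is the bound wavefunction of $\chi^-$ and $f$ is the final nuclear state, the transition amplitude is $G\mathcal M$, with

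$$
\mathcal M=\int d^3r\;\phi^*(\vec r)\,\rho_{tr}(\vec r)\,e^{i\vec k\cdot\vec r},\qquad
\rho_{tr}=\langle f|\sum_i\tau_i^+\delta^3(\vec r-\vec r_i)|N\rangle .
$$

The golden rule gives $\sigma v=2\pi G^2\overline{|\mathcal M|^2}\,\delta(E_{cm}-E_r)$, where the bar averages over initial spins and sums over final ones. Comparing with the narrow limit of (1),

$$
g\,\Gamma_{el}=\frac{G^2\mu k}{\pi}\,\overline{|\mathcal M|^2}. \tag{11}
$$

This agrees with the scaling estimated in [3] and differs from [2] in two ways. The decay releases only $E_r$, so the momentum is $k$ and not $\sqrt{2\mu\Delta}$, which is more than ten times larger. The overlap also involves the neutron-to-proton transition density and not the density of all $Z$ protons.

The simplest xenon channel is $^{129}{\rm Xe}\to{}^{129}{\rm Cs}$. Both ground states have $J^P=1/2^+$, so the resonance forms in the $s$-wave, and its two spin states together have $g=1$. There is no lower nuclear level to radiate to, so $B\simeq1$. We take $v_r=400$ km/s and $m_\chi=1.5$ TeV, since long-lived charged triplets must be heavier than about a TeV [21]. Then $\mu=111$ GeV and $k=148$ MeV.

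Inside a uniform sphere of charge 55 and radius $r_A=6.2$ fm the potential is harmonic, and

$$
\phi=(\pi b^2)^{-3/4}e^{-r^2/2b^2},\qquad b=\Big(\frac{r_A^3}{55\,\alpha\mu}\Big)^{1/4}=1.01\ {\rm fm}.
$$

The binding energy is about 18.7 MeV and the nuclear mass difference is 0.7 MeV, so the resonance requires $\Delta\approx18.1$ MeV. The KamLAND-Zen limits on this type of capture extend to 17.2 MeV [9].

For the transition density we can give only an estimate. We write $\rho_{tr}=S\,|\psi_{3s}|^2$, where $S$ is an unknown nuclear amplitude, equal to one for a pure single-particle transition. We use an oscillator orbital with $a=2.29$ fm,

$$
|\psi_{3s}|^2=\frac{8}{15\pi^{3/2}a^3}\big[L_2^{1/2}(r^2/a^2)\big]^2e^{-r^2/a^2}.
$$

Isospin requires a compensating term spread over the nuclear volume, which would change $\mathcal M$ by about 15% and which we omit. The overlap $I=\int d^3r\,|\psi_{3s}|^2e^{-r^2/2b^2}j_0(kr)$ is a Gaussian integral, equal to 0.106 at $k=0$ and 0.095 at our $k$. With $\mathcal N=1.2\times10^{-14}$ per tonne,

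$$
\Gamma_{el}\approx\frac{G^2\mu k\,S^2I^2}{\pi^{5/2}b^3}\approx3\times10^{-5}\,S^2\ {\rm eV},\qquad
R\approx2\times10^4\,S^2\ \text{per tonne-year}. \tag{12}
$$

Equation (6) gives $P_{fl}\lesssim0.6\,S^2$. The characteristic signal of this model is therefore a deposit of 1.24 MeV followed by one of 92 keV, far above the standard recoil window. We have not examined indirect detection or radiative capture on other isotopes at this point, and nothing in Section 2 depends on (12).

## 4 Limits and Potential Signals

Equation (6) shows that a resonance stops if its rate is small. A large rate could have gone unnoticed, however, since the lines may lie above the search window or fail a single-scatter cut. We therefore bound the width using only the decays in flight that fall inside the window.

Take isotropic decay and $E\le E_*$. The condition $V\ge w-u$ in (9) fails only if the ion has lost more energy than

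$$
L_E=\frac M2\big[V_0^2-(w-u)^2\big]=E\,\frac{M}{m_\chi}\Big(1-\frac{2u}{v_r+w}\Big)\ge E\,\frac{M}{M+m_N}\ge E\,\frac{V_0}{v_r},
$$

where the first inequality uses $w\ge u$. The mean loss by time $t$ is at most $D_+V_0t$. By Markov's inequality, the condition fails with probability at most $D_+v_rt/E$. The denominator in (9) obeys $2m_\chi uV\le4E_2$.

With $y=\Gamma E/(D_+v_r)$, the time integral is bounded using

$$
\int_0^\infty dt\,\Gamma e^{-\Gamma t}\max\Big(0,\,1-\frac{D_+v_rt}{E}\Big)=1-\frac{1-e^{-y}}{y}\ge\frac{y}{2+y}.
$$

The last step is equivalent to $\tanh(y/2)\le y/2$. It follows that

$$
\frac{dR_{el}}{dE}\ge\frac{\mathcal N\,\Gamma_{el}^2}{4E_2}\,\frac{E}{2D_+v_r+\Gamma E},
$$

and in a window $E_{lo}<E<E_{hi}\le E_*$,

$$
R_{win}\ge\frac{\mathcal N\,\Gamma_{el}^2\,(E_{hi}^2-E_{lo}^2)}{8E_2\,(2D_+v_r+\Gamma E_{hi})}. \tag{13}
$$

At small width the rate below $E_*$ is quadratic in $\Gamma_{el}$, as (9) shows, while the line rate is linear. This is why the standard search is a poor probe of rDM. We consider two cases.

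**Case I: $B=1$.** The right side of (13) increases with $\Gamma$, so a ceiling on the event count is an upper limit on the width. In 2.84 tonne-years LZ sees no excess below its candidate event [5, 6]. We adopt a working ceiling of ten signal events between 50 and 200 keV, and assume that these events register like nuclear recoils of the same total energy. The resulting limit, $\Gamma_{max}$, scales as the square root of that ceiling. Table 2 compares it with $\Gamma_{line}$, the width that gives ten line events in the same exposure.

| $m_\chi$ (GeV) | $v_r$ (km/s) | $\Gamma_{max}$ (eV) | bound on $P_{fl}$ at $\Gamma_{max}$ | $\Gamma_{line}$ (eV) |
|---|---|---|---|---|
| 200 | 500 | $5\times10^{-6}$ | 0.02 | $9\times10^{-10}$ |
| 500 | 400 | $7\times10^{-6}$ | 0.05 | $2\times10^{-9}$ |
| 500 | 700 | $1.1\times10^{-4}$ | none | $9\times10^{-8}$ |
| 1500 | 400 | $1.6\times10^{-5}$ | 0.3 | $8\times10^{-9}$ |

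*Table 2. Limits from (13) and the reach of a line search, for the points of Table 1.*

For the collision to count as instantaneous, the loss $DV_0/\Gamma$ should be below about 10 keV. This needs $\Gamma\gtrsim0.03$ to $0.07$ eV, which is excluded at all four points by a factor of 600 or more. At the three points in the bulk of the halo, most resonances stop at every allowed width.

The ratio $\Gamma_{max}/\Gamma_{line}$ lies between 1000 and 6000. Using (10) in place of the conservative bound (13) lowers $\Gamma_{max}$ by a factor of a few. A line search that can identify ten events therefore gains about three orders of magnitude. In the model of Section 3, (13) reaches only $S^2\approx0.4$, whereas the line search would reach $S^2\approx2\times10^{-4}$.

If the two pulses are resolved, (5) can be inverted for each event:

$$
m_\chi=m_N\Big(\frac{E_1}{E_2}-1\Big),\qquad v_r=\frac{E_1}{E_1-E_2}\sqrt{\frac{2E_2}{m_N}} . \tag{14}
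$$

No halo model enters, and the mass determination does not saturate for $m_\chi\gg m_N$. Every resonance on a given isotope has the same ratio $E_1/E_2$.

The delays measure the density. An exposure $\mathcal E$ yields a Poisson number of events with mean $\bar n=R\mathcal E$, each with an exponentially distributed delay $t_i$. The sum of the delays has mean $\bar n\tau=\mathcal N\mathcal E$ and variance $2\bar n\tau^2$. By (2), the density per unit speed is therefore estimated by

$$
\rho_\chi h(v_r)=\frac{m_\chi\,\mu^3v_r^2}{2\pi^2g\,N_T\,\mathcal E}\,\sum_it_i , \tag{15}
$$

with relative statistical error $\sqrt{2/\bar n}$. The coupling has dropped out. What remains is the discrete choice of isotope and spin in $gN_T$, and the isotope can be identified by changing the enrichment. Given that choice and the energies, fifty events determine $\rho_\chi h(v_r)$ to 20%. If a halo shape is assumed, as in [12], they determine $\rho_\chi$ itself.

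**Case II: $B<1$.** Other decay channels shorten the lifetime, but (6) still applies. The rate of elastic decays in flight, $R_{fl}=RP_{fl}$, then satisfies

$$
R\ge\sqrt{\frac{\mathcal N R_{fl}}{3.5\,t_s}} . \tag{16}
$$

At the second point of Table 1, one such decay per tonne-year requires more than 500 formations per tonne-year. An ordinary recoil signal is thus always a small part of the total at these rates. If the resonance radiates and remains bound, it deposits $E_1$ in addition to the photons. This energy is neglected in [7], but it can exceed an MeV for TeV masses. When delayed pairs are seen, the mean of $\sum_it_i$ is $B^2\mathcal N\mathcal E$, so (15) gives a lower bound on the density until $B$ is measured.

### 4.1 The LZ Candidate

Without the form factor, an instantaneous resonance would give a flat spectrum, which might seem a natural source for the 248 keV event. Stopping rules out this reading for an elastic resonance on an abundant isotope in the bulk of the halo. The first point of Table 1 has a suitable total energy, 238 keV. But one event in 2.84 tonne-years fixes $\tau\approx8g\ \mu$s, so it would appear as two pulses, whereas the candidate is reported as a single recoil.

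A single visible pulse requires either a much smaller $\mathcal N$, as for a rare isotope or a sparsely populated speed, or DM heavy enough to put $E_2$ below threshold. We do not claim an explanation of the candidate. The direct test of rDM is to search for two pulses at the same position, with energies that repeat from event to event. Single deposits up to a few MeV should also be examined, to cover delays too short to resolve.

## 5 Discussion and Conclusion

The rate and lifetime of a DM-nucleus resonance are tied by a factor that contains no coupling. For weak-scale DM at the rates that xenon detectors now probe, an elastic resonance outlives its stopping time by many orders of magnitude. Its signal is a pair of lines, which gives the DM mass, the resonant speed and the local density at that speed.

The stopping bound (6) and the measurements (14) and (15) hold for any isolated narrow level. The spectrum (9) and the limit (13) also assume isotropic decay. Table 2 rests on our assumed event ceiling and is not an experimental likelihood analysis, and the triplet width (12) is a single-particle estimate.

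The main input still needed is the detector response to the first pulse. The second pulse is an ordinary nuclear recoil, but the first is shared among many softer recoils, so its light and charge yields will differ from those of one recoil of the same energy. Our energies are true deposited energies, and applying (14) requires this calibration. A search for repeated delayed pairs does not, and it can be carried out on data already recorded.
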